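# Short proofs of the Li–Mak–Yasui theorems on Calabi–Yau caps and symplectic fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Mak and Yasui proved that a Calabi–Yau cap bounds the Betti numbers of exact fillings, and that every exact filling of the unit cotangent bundle of a closed orientable surface has the integral homology and intersection form of the disc cotangent bundle. We give short proofs of both theorems. The argument for Calabi–Yau caps also proves their theorem on uniruled caps, without neck stretching.

## 1. Introduction

Manifolds are compact and connected, and $(Y,\xi)$ is a closed co-oriented contact 3-manifold. A *cap* $(P,\omega_P)$ is a strong concave filling. Its Liouville field induces a contact form $\alpha$ on $Y$, and hence a class
$$w=[(\omega_P,\alpha)]\in H^2(P,Y;\mathbb R).$$
The cap is *Calabi–Yau* if $c_1(P)$ is torsion, and *uniruled* if $c_1(P)\cdot w>0$ for some such $\alpha$.

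A symplectic 4-manifold is *minimal* if it contains no embedded symplectic sphere of square $-1$. Exact fillings are minimal, by Stokes' theorem. As in [LMY], a closed symplectic 4-manifold is *uniruled* if a minimal model satisfies $K\cdot[\omega]<0$ or $K^2<0$, where $K=-c_1$.

We prove the following results of Li, Mak and Yasui [LMY, Theorems 1.3, 1.4 and 1.8].

**Theorem 1.** *If $(Y,\xi)$ has a Calabi–Yau cap $P$, then the Betti numbers of its exact fillings are uniformly bounded. If moreover $P$ does not embed symplectically in a uniruled manifold, then every exact filling has torsion first Chern class.*

**Theorem 2.** *Let $Y_g$ be the unit cotangent bundle of the closed orientable surface $\Sigma_g$, $g\ge0$, with its standard contact structure. Every exact filling $N$ of $Y_g$ has $c_1(N)=0$ and has the integral homology and intersection form of $T^*\Sigma_g$.*

**Theorem 3.** *If $(Y,\xi)$ has a uniruled cap, then the Betti numbers of its minimal strong fillings are uniformly bounded.*

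### Previous proofs

The method of [LMY], which we keep, is to glue the cap to a filling and study the resulting closed manifold $X$. It rests on Taubes' Seiberg–Witten theory and on the theorem of Bauer [B] and Li [L] about closed symplectic 4-manifolds with torsion $c_1$.

In [LMY], the main work for Theorem 1 is the case where $X$ is uniruled. That case uses the classification of uniruled manifolds, a bound on the base genus, an existence theorem for symplectic surfaces, the symplectic Thom conjecture, and an inequality of Li and Zhang [LZ]. Their proof of Theorem 3 also uses the compactness theorem of symplectic field theory. Li and Mak [LM] later bounded $2\chi+3\sigma$ from below for the minimal fillings of any contact 3-manifold, using Donaldson hypersurfaces.

For Theorem 2, [LMY] construct Lagrangian tori and a Lagrangian sphere in a Kummer surface, join them by Lagrangian surgery, compute the lattice of the complement, and use the classification of unimodular forms. Sivek and Van Horn-Morris [SV] use Lagrangian surgery in an elliptic K3 surface. For exact fillings and $g\ge2$ they obtain $H_1(N)=\mathbb Z^{2g}\oplus\mathbb Z/d$ with $d^2\mid g-1$, and they prove $d=1$ for Stein fillings. For $g\le1$, stronger uniqueness theorems are due to McDuff, Hind and Wendl; see [SV].

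### What is new

The statements are known. The simplifications are the following.

* **Theorems 1 and 3.** We work directly with the class $\Omega\in H^2(X)$ defined by $w$, and never represent it by a surface. A parity argument shows that $K$ or $K+\Omega$ is represented by a holomorphic curve. In the remaining case, where $K$ is not, an explicit semipositive form representing $\Omega$ gives $(K+\Omega)^2\ge0$. This bounds $b_1$ and $b_2$ at once. None of the tools listed above for the uniruled case is needed, nor is symplectic field theory.

* **Theorem 2.** The cap is the complement of a neighbourhood of *any* smooth genus $g$ complex curve in a K3 surface. We need neither its integral lattice nor its fundamental group. A triple cup product on $Y_g$ excludes torsion in the filling. All genera are treated together.

No result of [LMY], [LM], [LZ] or [SV] is used, but I have borrowed ideas. Wall crossing is applied to the adjoint class of a symplectic surface in [LZ]. The cut-off form in Lemma 5 is of the kind used to define Hofer's energy. The use of Taubes' theorem in Section 4 follows [SV], and the covering argument there appears in [B], [LMY] and [SV]. It is classical that complex curves in a K3 surface become Lagrangian after hyperkähler rotation.

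## 2. Standard facts about closed manifolds

Let $(X,\omega)$ be a closed symplectic 4-manifold with canonical class $K$. The identity $K^2=2\chi+3\sigma$ reads
$$4b_1+b^-=4+5b^+-K^2. \tag{1}$$

Fix any $\omega$-compatible almost complex structure $J$. A *curve* is the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. A class in $H^2(X;\mathbb Z)$ is *effective* if it is Poincaré dual to a finite, possibly empty, sum of curves with positive multiplicities. Curves have positive area, so an effective class $A$ with $A\cdot[\omega]=0$ is zero.

Let $SW(A)\in\mathbb Z/2$ be the mod 2 Seiberg–Witten invariant of the canonical spin$^c$ structure twisted by $A\in H^2(X;\mathbb Z)$. If $b^+=1$, it is taken in the symplectic chamber. We use four published results.

**(A) Positivity of intersections and adjunction** [MS, §2.6]. Distinct curves have nonnegative intersection number. Every curve $C$ satisfies $K\cdot C+C^2\ge-2$, with equality only for an embedded sphere.

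**(B) Taubes' theorems** [T1; T2, Theorem 1.3]. We have $SW(0)=1$. If $SW(A)\ne0$, then $A$ is effective. For the case $b^+=1$ see also [LL2, §2].

**(C) Symmetry and wall crossing** [W; LL1; OT; LL2, Lemma 2.3]. If $b^+\ge2$, then $SW(A)=SW(K-A)$. If $b^+=1$ and $A\cdot(A-K)\ge0$, then
$$SW(A)+SW(K-A)\equiv\det M(A)\pmod 2.$$
Here $M(A)$ is the skew-symmetric integer matrix
$$M(A)_{ij}=\tfrac12\big\langle y_i\cup y_j\cup(2A-K),[X]\big\rangle ,$$
the $y_i$ form a basis of $H^1(X;\mathbb Z)$, and the empty determinant is $1$. (The integer wall-crossing number is $\pm\operatorname{Pf}M(A)$, which has the same parity as the determinant.)

**(D) The Bauer–Li bound** [B, Corollary 1.2; L]. If $K$ is torsion, then $b^+\le3$.

By (B) and (C),
$$b^+\ge2\ \Longrightarrow\ K\text{ is effective}. \tag{2}$$
By (D) and (1),
$$K=0\ \Longrightarrow\ b^+\le 3\ \text{ and }\ 4b_1+b^-=4+5b^+\le19. \tag{3}$$
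Of the facts in this section, Theorem 2 needs only (2) and (3).

## 3. Gluing

Let $P$ be a cap of $(Y,\xi)$, and let $(N,\omega_N)$ be a strong filling inducing the contact form $\beta$. After multiplying $\omega_N$ by a small constant, we have $\alpha=f\beta$ with $f>2$. Insert the neck
$$T=\{(t,y)\in\mathbb R\times Y:\ 1\le t\le f(y)\},$$
with the form $d(t\beta)$. This gives a closed symplectic manifold
$$(X,\omega)=N\cup T\cup P,\qquad \omega|_P=\omega_P .$$

Let $\Omega$ be the image of $w$ under $H^2(P,Y)\cong H^2(X,N\cup T)\to H^2(X)$. By naturality of cup products,
$$\Omega^2=w^2,\qquad K\cdot\Omega=-c_1(P)\cdot w. \tag{4}$$
A closed 2-form on $X$ represents $\Omega$ if it equals $\omega_P$ on $P$ and has a primitive on $N\cup T$ equal to $t\beta$ near $\partial P$. When $N$ is exact, $\omega$ itself is such a form. Hence
$$N\text{ exact and }P\text{ Calabi–Yau}\ \Longrightarrow\ K\cdot[\omega]=0. \tag{5}$$

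## 4. Unit cotangent bundles

The manifold $Y_g$ is a circle bundle $\pi:Y_g\to\Sigma_g$ with
$$H_1(Y_g;\mathbb Z)=\mathbb Z^{2g}\oplus\mathbb Z/(2g-2),$$
where $\mathbb Z/0=\mathbb Z$. The disc cotangent bundle has intersection form $\langle 2g-2\rangle$.

**Lemma 4.** *Let $N$ be an oriented 4-manifold with boundary $Y=Y_g$. Suppose that $H_1(N,Y;\mathbb Z)=0$ and $\chi(N)=2-2g$. Then $H_*(N;\mathbb Z)\cong H_*(\Sigma_g;\mathbb Z)$, and the intersection form of $N$ is $\langle\pm(2g-2)\rangle$.*

*Proof.* Take coefficients in an arbitrary field $\mathbb F$, and put $b_i=\dim H_i(N;\mathbb F)$. Since $H^1(N,Y)=0$, the restriction $H^1(N)\to H^1(Y)$ is injective, and $b_3=0$ by duality. The Euler characteristic then gives
$$b_1=2g-1+b_2. \tag{6}$$

Suppose $b_1>2g$. Consider the Gysin sequence
$$0\to H^1(\Sigma_g)\xrightarrow{\pi^*}H^1(Y)\to\mathbb F,$$
whose last map is evaluation on the fibre. Counting dimensions, every class in $H^1(Y)$ extends over $N$, and some $u\in H^1(Y)$ takes the value $1$ on the fibre. Since $[Y]=0$ in $H_3(N)$, every product of three classes in $H^1(Y)$ must vanish on $[Y]$. This is false:

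* If $g\ge1$, choose $a,b\in H^1(\Sigma_g)$ with $\langle a\cup b,[\Sigma_g]\rangle=1$. Then $\pi^*(a\cup b)$ is Poincaré dual to the fibre, so $\langle\pi^*a\cup\pi^*b\cup u,[Y]\rangle=\pm1$.
* If $g=0$, then $Y=\mathbb{RP}^3$, the field has characteristic $2$, and $u^3\ne0$.

So $b_1\le2g$, and $b_2\le1$ by (6). If $b_2=0$, then $H_2(N,Y)\cong H^2(N)=0$. Then $H_1(Y)$ injects into $H_1(N)$, so $b_1\ge2g$, contradicting (6).

Thus $(b_1,b_2,b_3)=(2g,1,0)$ over every field. By universal coefficients, $H_*(N;\mathbb Z)$ is free with these ranks.

Now use integer coefficients, and let $\langle q\rangle$ be the intersection form. The sequence of the pair $(N,Y)$ is
$$\mathbb Z\xrightarrow{\ q\ }\mathbb Z\to H_1(Y)\to\mathbb Z^{2g}\to0 .$$
Hence $H_1(Y)\cong\mathbb Z^{2g}\oplus\mathbb Z/q$, and $|q|=|2g-2|$. ∎

### Proof of Theorem 2

**Step 1: the cap.** It is classical that some K3 surface $Z$ contains a smooth connected complex curve $L$ of genus $g$. Here is a construction. In $\mathbb{CP}^1\times\mathbb{CP}^1$, take the graph of a rational function of degree $\lfloor g/2\rfloor$. If $g$ is even, blow up one point of the graph and take the proper transform. This gives a smooth rational curve $\Gamma$ with $\Gamma^2=g-1$, in a surface $S$ with $-K_S$ very ample. By Bertini's theorem, a general $B\in|-2K_S|$ is smooth and meets $\Gamma$ transversely, in $2(\Gamma^2+2)=2g+2$ points. The double cover $Z$ of $S$ branched along $B$ is a K3 surface, and the preimage $L$ of $\Gamma$ has genus $g$.

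Let $\theta$ be a nowhere vanishing holomorphic 2-form on $Z$. Then $\operatorname{Re}\theta$ is symplectic and induces the complex orientation. It vanishes on $L$, so $L$ is Lagrangian. The symplectic forms $\operatorname{Re}(e^{is}\theta)$ join $\operatorname{Re}\theta$ to its negative, so its first Chern class satisfies $c_1=-c_1$.

By Weinstein's theorem, $L$ has a neighbourhood $D$ symplectomorphic to a small disc cotangent bundle. Therefore $P=Z\setminus\operatorname{int}D$ is a Calabi–Yau cap of $Y_g$.

**Step 2: the closed manifold.** Glue $P$ to an exact filling $N$ to obtain $X$. We have $b_1(Z)=0$, $b^+(Z)=3$ and $b^-(Z)=19$. The image of $H_2(P;\mathbb R)$ in $H_2(Z;\mathbb R)$ has codimension at most one, because $H_2(Z,P;\mathbb R)\cong H_2(D,\partial D;\mathbb R)\cong\mathbb R$. So $H_2(P;\mathbb R)$ contains a positive definite subspace of dimension $2$ and a negative definite subspace of dimension $18$. Hence
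$$b^+(X)\ge2,\qquad b^-(X)\ge18 .$$

By (2) and (5), $K$ is effective and has zero area. So $K=0$, and in particular $c_1(N)=0$. Now (3) gives
$$18\le4b_1(X)+b^-(X)=4+5b^+(X)\le19 .$$
This forces $b^+(X)=3$, $b_1(X)=0$ and $b^-(X)=19$. Thus $X$ and $Z$ have the same Euler characteristic and signature. By additivity,
$$\chi(N)=\chi(D)=2-2g,\qquad\sigma(N)=\sigma(D).$$

Let $d$ be the order of the finite group $H_1(X;\mathbb Z)$. The corresponding $d$-fold cover of $X$ is symplectic, with $K=0$ and signature $-16d$. By (3), $16d\le19$, so $H_1(X;\mathbb Z)=0$.

**Step 3: the filling.** Since $P$ is connected, $H_1(N,Y_g;\mathbb Z)\cong H_1(X,P;\mathbb Z)=0$. Lemma 4 now gives the homology of $N$ and its intersection form up to sign. The equality $\sigma(N)=\sigma(D)$ fixes the sign. ∎

**Remark.** The last step in [LMY] uses a class $v\in H_2(P)$ of square $2-2g$, lying in a hyperbolic plane in $H_2(X)$. It asserts that the primitive class orthogonal to $v$ in that plane has square $2g-2$. This requires $v$ to remain primitive after regluing, which I could not find verified there. The possible divisibility corresponds to the integer $d$ left open in [SV]. Lemma 4 settles this point.

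## 5. Bounds on Betti numbers

We return to an arbitrary cap $P$ and strong filling $N$, glued as in Section 3. Let $R$ be the Reeb field of $\beta$. Choose an $\omega$-compatible $J$ on $X$ such that $J\partial_t=R$ and $J\xi=\xi$ on $[1,2]\times Y$. No genericity is needed.

**Lemma 5.** *We have $\Omega^2>0$. Every curve $C$ satisfies $\Omega\cdot C\ge0$, with equality only if $C\subset N$.*

*Proof.* Choose a smooth function $\rho$ with $\rho(t)=0$ for $t\le1$, $\rho'(t)>0$ for $t>1$, and $\rho(t)=t$ for $t\ge2$. Define
$$\eta=0\ \text{ on }N,\qquad \eta=d(\rho(t)\beta)\ \text{ on }T,\qquad \eta=\omega_P\ \text{ on }P .$$
By Section 3, $\eta$ represents $\Omega$. On $(1,2]\times Y$, a nonzero vector $v=a\partial_t+bR+v_\xi$ with $v_\xi\in\xi$ satisfies
$$\eta(v,Jv)=\rho'(t)(a^2+b^2)+\rho(t)\,d\beta(v_\xi,Jv_\xi)>0 .$$
On the rest of $X\setminus N$ we have $\eta=\omega$. So $\eta$ vanishes on $N$ and tames $J$ everywhere else. Integrating $\eta^2$ over $X$ and $\eta$ over $C$ proves both claims. ∎

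Call the cap *normalized* if $w$ is twice an integral class and $w^2\ge c_1(P)\cdot w$. We then fix such an integral class, so that $\Omega\in2H^2(X;\mathbb Z)$.

A Calabi–Yau or uniruled cap can be normalized independently of $N$. Indeed, every class in $H^2(P,Y;\mathbb R)$ is represented by a closed form supported in the interior of $P$. Adding a small such form to $\omega_P$ makes $w$ rational. This changes neither $\alpha$ nor $c_1(P)$, and it preserves the open condition $c_1(P)\cdot w>0$. Since $w^2>0$ by Lemma 5, it remains to multiply $(\omega_P,\alpha)$ by a large and sufficiently divisible integer.

**Proposition 6.** *Let $P$ be normalized and $N$ minimal. If $K$ is not effective, then $b^+(X)=1$ and $(K+\Omega)^2\ge0$.*

*Proof.* By (2), $b^+(X)=1$.

*The class $K+\Omega$ is effective.* By (B), $SW(0)=1$ and $SW(K)=0$. So $\det M(0)$ is odd, by (C). The entries of $M(0)-M(-\Omega)$ are the even integers $\langle y_i\cup y_j\cup\Omega,[X]\rangle$, so $\det M(-\Omega)$ is odd too. For $A=-\Omega$, equation (4) gives
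$$A\cdot(A-K)=w^2-c_1(P)\cdot w\ge0 .$$
Thus (C) applies, and
$$SW(-\Omega)+SW(K+\Omega)=1 .$$
By Lemma 5, $-\Omega$ is not effective, since it pairs negatively with $\Omega$. So (B) gives $SW(-\Omega)=0$, and then shows that $K+\Omega$ is effective.

*Every curve $C$ satisfies $(K+\Omega)\cdot C\ge0$.* There are three cases.

* If $C^2\ge0$, this follows from positivity of intersections, because $K+\Omega$ is effective.
* If $K\cdot C\ge0$, it follows from Lemma 5.
* Otherwise $C^2\le-1$ and $K\cdot C\le-1$. By adjunction both are equalities, and $C$ is an embedded symplectic sphere of square $-1$. Since $N$ is minimal, $C\not\subset N$. (A symplectic sphere in $N$ touching $\partial N$ could be pushed into the interior.) By Lemma 5 the integer $\Omega\cdot C$ is positive, so $(K+\Omega)\cdot C\ge0$.

Summing over the curves that represent $K+\Omega$, with their multiplicities, gives $(K+\Omega)^2\ge0$. ∎

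### Proof of Theorems 1 and 3

Normalize the cap. Suppose either that $P$ is Calabi–Yau and $N$ is exact, or that $P$ is uniruled and $N$ is minimal. In both cases $N$ is minimal, and $K\cdot\Omega\le0$ by (4).

If $K$ is effective, then $K\cdot\Omega\ge0$ by Lemma 5, so we are in the Calabi–Yau case. Then $K=0$ by (5), and (3) shows that every Betti number of $X$ is at most $22$.

If $K$ is not effective, then Proposition 6 and (1) give $b^+(X)=1$ and
$$4b_1(X)+b^-(X)=9-K^2\le9+2K\cdot\Omega+\Omega^2\le9+w^2 .$$

In either case, the Mayer–Vietoris sequence gives
$$b_i(N)\le b_i(Y)+b_i(X)\le b_i(Y)+\max\{22,\ 10+w^2\}.$$
The right side depends only on the normalized cap. This proves Theorem 3 and the first assertion of Theorem 1.

For the second assertion, glue the original Calabi–Yau cap to an exact filling $N$. Then $K\cdot[\omega]=0$ by (5). Suppose $c_1(N)$ is not torsion. Then $K$ is not torsion, so it is not effective, and $b^+(X)=1$ by (2). The orthogonal complement of $[\omega]$ is therefore negative definite, and $K^2<0$.

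If $X$ is minimal, it is uniruled by definition. Otherwise, each blow-down lowers $K\cdot[\omega]$ by the area of the exceptional sphere, so a minimal model has $K\cdot[\omega]<0$. In both cases $P$ embeds symplectically in the uniruled manifold $X$, contrary to the hypothesis. ∎
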